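# Solar System Bounds on the Stability of Fundamental Couplings in the Galaxy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molecular spectra limit differences between the laboratory and interstellar values of the fine-structure constant $\alpha$ and the proton-to-electron mass ratio $\mu$ at the levels of $10^{-7}$ and $6\times10^{-9}$. They are the leading test of scalar fields coupled so strongly that laboratories and satellites are screened. We show that such fields are bounded more tightly by the work needed to lift matter out of a dense environment. We combine the hydrostatic balance of the atmosphere with an ascent of the Hayabusa2 spacecraft from the asteroid Ryugu. For a quadratic matter coupling with scale between 15 TeV and $10^8$ GeV, a screened laboratory, and any potential convex in the square of the field, the fractional change of the nucleon mass is below $8\times10^{-11}$. In all unification scenarios with parameters $R,S\ge0$ this gives $|\Delta\alpha/\alpha|<4\times10^{-10}$ and $|\Delta\mu/\mu|<1.2\times10^{-10}$, about 270 and 50 times below the spectroscopic uncertainties.

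## 1. Introduction

Dimensionless couplings are free parameters of the standard model, and in many of its extensions they are set by a scalar field. If that field responds to the surrounding matter, the couplings take different values in a laboratory and in an interstellar cloud. Such a difference would violate the Einstein equivalence principle, and null results restrict the ways in which a new scalar can hide from local tests [1].

Radio spectroscopy within the Galaxy provides the direct test. Truppe *et al.* [2] compared CH and OH lines with laboratory frequencies, and Levshakov *et al.* [3] used ammonia to bound $\mu$. João *et al.* [4] let both couplings vary. They obtained 0.4 ppm for $\alpha$ and 0.6 ppm for $\mu$ in representative unification scenarios, and 0.1 ppm for $\alpha$ with the ammonia prior. To our knowledge the measurements of [2,3] remain the most precise comparisons between clouds and the laboratory. Recent methanol studies reach $(1.5\text{–}5)\times10^{-8}$ in $\mu$ [5], and solar twins limit star-to-star differences in $\alpha$ to $5\times10^{-8}$ [6].

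Local experiments do better when the scalar is weakly coupled. Brax [7] derived $|\Delta\mu/\mu|\lesssim10^{-16}\beta_0$ from lunar ranging, where $\beta_0$ is the coupling relative to gravity. Olive and Pospelov [8] obtained a limit of order $10^{-12}$ from space clocks, for coupling scales $M\gtrsim10^8$ GeV. They also showed that much lower scales are allowed. There $\beta_0$ can exceed $10^8$ and satellites shield their own clocks. Stadnik [9] mapped this strongly screened regime, in which the field evades ground and space instruments but still affects astrophysical spectra.

In this Letter we improve the Galactic bounds in that regime. A position-dependent mass is a potential energy, and a body that shields its interior must still pay for the field gradients around it. We use this to obtain a bound that does not depend on the range or the detailed shape of the potential. We define $\mu=m_p/m_e$, and $\Delta$ denotes a cloud value minus the laboratory value.

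## 2. Analysis and Results

The joint spectroscopic constraint found in [4], with one-sigma uncertainties, is

$$
\frac{\Delta\alpha}{\alpha}=(0.36\pm1.12)\times10^{-7},\qquad \frac{\Delta\mu}{\mu}=(-0.03\pm0.06)\times10^{-7}. \tag{1}
$$

In the unification scenarios of [10], which were used in [4], the Planck mass is fixed and

$$
\frac{\Delta\mu}{\mu}=[0.8R-0.3(1+S)]\frac{\Delta\alpha}{\alpha},\qquad
\frac{\Delta m_p}{m_p}=\kappa\,\frac{\Delta\alpha}{\alpha},\qquad \kappa=0.8R+0.2(1+S). \tag{2}
$$

A bound on the nucleon mass therefore constrains both couplings.

Following [8], let a canonical scalar $\phi\ge0$ with smooth potential $V$ multiply the mass of ordinary matter by $1+f$, where $f=\phi^2/2M^2$. Nuclear binding makes $f$ depend on composition. With the sensitivities of [11] this effect is below ten per cent for $R,S\ge0$, and we neglect it. The static field obeys

$$
-\nabla^2\phi=\left[p(\phi)-\frac{\rho}{M^2}\right]\phi,\qquad p(\phi)=-\frac{V'(\phi)}{\phi}. \tag{3}
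$$

We set $\hbar=c=1$, so that $(15\ {\rm TeV})^2=2.03\times10^{-3}$ kg m$^{-1}$ and $(10^8\ {\rm GeV})^2=9.0\times10^4$ kg m$^{-1}$.

We treat the interplanetary medium as uniform, with density $\rho_b\simeq10^{-19}$ kg m$^{-3}$ [12]. Its equilibrium field $\phi_b>0$ satisfies $p(\phi_b)=\rho_b/M^2$, and we define $\delta=f(\phi_b)$. (If $\phi_b=0$ there is no shift to bound.) We make three assumptions.

1. The coupling scale satisfies $15\ {\rm TeV}\le M\le10^8$ GeV. The lower end is the supernova limit of [8].
2. The function $p$ is non-increasing, which means that $V$ is convex in $\phi^2$. This includes the quadratic potential of [8], the symmetron [13], decreasing exponentials and inverse powers.
3. The laboratory is screened: the field at ground level satisfies $\phi_g\le0.1\,\phi_b$.

The second assumption gives a standard comparison principle (cf. [14]). If $\Psi>0$ is a supersolution of Eq. (3), so is $\tau\Psi$ for $\tau\ge1$. Lowering $\tau$ to one and applying the strong maximum principle shows that a supersolution tending to $\phi_b$ at infinity lies above any solution. Hence the positive solution is unique and minimizes the field energy. It also satisfies $\phi\le\phi_b$ when $\rho\ge\rho_b$ everywhere, so this holds in the laboratory.

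As in [7], the same ceiling applies to molecular clouds. Any excess $y=\phi-\phi_b>0$ obeys $\nabla^2y\ge(\rho-\rho_b)\,y/M^2$. For $n({\rm H_2})\ge100$ cm$^{-3}$ it therefore decays exponentially into the cloud on a scale below 5 AU, which is negligible. Both values of $f$ lie between $0$ and $\delta$, so

$$
|\Delta m_p/m_p|\le\delta. \tag{4}
$$

The atmosphere gives our first constraint. We treat it as spherically symmetric, with pressure $P$ and Newtonian potential $\Phi$. Hydrostatic balance reads $dP=-\rho\,d(\Phi+f)$, so at altitude $h$

$$
f(h)-f(0)=\int_{P(h)}^{P(0)}\frac{P}{\rho}\,d\ln P-[\Phi(h)-\Phi(0)]. \tag{5}
$$

Reference atmospheres are hydrostatic by construction, so we do not rely on their detailed profiles. We use only upper limits on $P/\rho=k_BT/\bar m$ and approximate pressures. Both are measured directly, by thermometry, Doppler widths, mass spectrometers and satellite drag. Table 1 lists the values adopted.

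| Layer (km) | $P$ at top (Pa) | Largest tabulated $P/\rho$ | Adopted limit | Contribution to the integral |
|---|---|---|---|---|
| 0–100 | $3.20\times10^{-2}$ | 0.83 | 0.9 | 13.5 |
| 100–120 | $2.54\times10^{-3}$ | 1.14 | 1.2 | 3.0 |
| 120–150 | $4.54\times10^{-4}$ | 2.19 | 2.3 | 4.0 |
| 150–250 | $2.48\times10^{-5}$ | 4.08 | 4.2 | 12.2 |

*Table 1. Inputs to Eq. (5), based on [15], with $P(0)=1.013\times10^5$ Pa. The last three columns are in units of $10^5$ m$^2$ s$^{-2}$.*

In the units of the table, the contributions sum to 32.7 and $\Phi(250\ {\rm km})-\Phi(0)=23.6$. Allowing the top pressure to be lower by a factor 1.5 adds 1.7, which leaves $1.08\times10^6$ m$^2$ s$^{-2}$. The corresponding limit at any lower altitude is smaller. If $\phi_a$ is the largest field between 220 and 250 km, then

$$
f(\phi_a)-f(\phi_g)\le1.2\times10^{-11}. \tag{6}
$$

The same shell limits the steepness of the potential. Its thickness is $H=30$ km, and its density is below $\rho_a=2\times10^{-10}$ kg m$^{-3}$ [15]. Inside it, Eq. (3) gives $-\nabla^2\phi\ge[p(\phi_a)-\rho_a/M^2]\phi$. Multiply by the first Dirichlet eigenfunction of the shell, whose eigenvalue is $\pi^2/H^2$, and integrate by parts. The boundary term is non-positive, so

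$$
p(\phi_a)\le\frac{\rho_a}{M^2}+\frac{\pi^2}{H^2}<\frac1{L^2},\qquad L=3\ {\rm km}. \tag{7}
$$

There are now two cases. If $\phi_a\ge0.4\,\phi_b$, Eq. (6) and the third assumption give

$$
\delta\le\frac{1.2\times10^{-11}}{0.4^2-0.1^2}=8\times10^{-11}. \tag{8}
$$

Otherwise Eq. (7) implies

$$
p(\phi)\le L^{-2}\quad\text{for all }\phi\ge0.4\,\phi_b. \tag{9}
$$

The field then recovers slowly enough to be depleted above the surface of an asteroid, and it must attract a nearby spacecraft. Forces on screened satellites were discussed in [16]. Here we need a lower bound on the binding energy that holds for every admissible $V$.

Let $A$ be the asteroid and $B$ a rigid spacecraft of mass $m$, and write $k_A^2=\rho_A/M^2$ and $k_B^2=\rho_B/M^2$. The field energy $E$ is the minimum of

$$
J[\phi]=\int\left[\tfrac12|\nabla\phi|^2+U(\phi)+\tfrac12(k_A^2+k_B^2)\phi^2\right]d^3x. \tag{10}
$$

Here $U$ is $V+\rho_bf$ minus its value at $\phi_b$, and it is non-increasing on $[0,\phi_b]$. Let $J_A$ be the functional without the spacecraft, with minimizer $w$ and minimum $E_A$.

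Consider a far and a near position of the spacecraft. Let $u$ be the field for the far position. Let $D$ be a ball around the spacecraft there, disjoint from $A$, and let $D'$ be the same ball carried to the near position. Suppose that, for some $0\le\phi_2\le\phi_1\le\phi_b$,

$$
u\ge\phi_1\ \text{on }\partial D,\qquad w\le\phi_1\ \text{in }D',\qquad w\le\phi_2\ \text{on the spacecraft at the near position}. \tag{11}
$$

We claim that

$$
E_{\rm far}-E_{\rm near}\ge\frac{(\phi_1-\phi_2)^2}{2}\left(\frac{M^2}{m}+\frac1{4\pi d}\right)^{-1}, \tag{12}
$$

where $1/d$ is the mean of $1/|\mathbf x-\mathbf x'|$ over pairs of mass elements of the spacecraft.

The proof uses a standard fact from the calculus of variations: replacing two functions by their pointwise minimum and maximum preserves the sum of their gradient and potential energies. In $D$ set $u_-=\min(u,\phi_1)$ and $u_+=\max(u,\phi_1)$, and extend $u_+$ by $u$ outside. Then $J[u]\ge J_A[u_+]+K$, and hence

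$$
E_{\rm far}\ge E_A+K,\qquad K=\int_D\left[\tfrac12|\nabla u_-|^2+U(u_-)-U(\phi_1)+\tfrac12k_B^2u_-^2\right]d^3x. \tag{13}
$$

Now carry $u_-$ rigidly with the spacecraft to $D'$. There set $v=\min(w,u_-)$ and $z=\max(w,u_-)$, and extend $v$ by $w$ outside. This is continuous because $w\le\phi_1=u_-$ on $\partial D'$. Use $v$ as a trial field for the near position. Since $v\le w$, the asteroid's matter term does not increase. Since also $v^2=u_-^2-(z^2-w^2)$, we find

$$
E_{\rm near}\le E_A+K-\int_{D'}\left[\tfrac12|\nabla z|^2+U(z)-U(\phi_1)+\tfrac12k_B^2(z^2-w^2)\right]d^3x. \tag{14}
$$

The term $U(z)-U(\phi_1)$ is non-negative, because $z\le\phi_1$. Define $\zeta=\max(z-\phi_2,0)$ in $D'$, and $\zeta=\phi_1-\phi_2$ outside. Then $|\nabla\zeta|\le|\nabla z|$, and $z^2-w^2\ge\zeta^2$ on the spacecraft. Subtracting Eq. (14) from Eq. (13) gives

$$
E_{\rm far}-E_{\rm near}\ge\tfrac12(X^2+Y^2),\qquad X^2=\int k_B^2\zeta^2\,d^3x,\qquad Y^2=\int|\nabla\zeta|^2\,d^3x. \tag{15}
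$$

The potential has dropped out.

Finally, let $q=\rho_B/m$, and let $G$ solve $-\nabla^2G=q$, so that $\int|\nabla G|^2d^3x=1/4\pi d$. The Cauchy–Schwarz inequality gives

$$
\int q\zeta\,d^3x\le\frac{MX}{\sqrt m},\qquad
\phi_1-\phi_2-\int q\zeta\,d^3x=-\int\nabla G\cdot\nabla\zeta\,d^3x\le\frac{Y}{\sqrt{4\pi d}}.
$$

Adding these and applying Cauchy–Schwarz again yields $(\phi_1-\phi_2)^2\le(M^2/m+1/4\pi d)(X^2+Y^2)$, which proves Eq. (12).

We apply Eq. (12) to the Hayabusa2 rehearsal TD1-R1-A. On 15 October 2018 the spacecraft descended to 22.3 m above Ryugu without touching it, and about 16 hours later it was back at its 20 km station [17]. We take the near position at the end of the ascent burn, and the far position at $r_f=5$ km from the asteroid's centre.

Ryugu has equatorial and polar radii of 502 and 438 m, a density of 1190 kg m$^{-3}$ and a rotation period of 7.63 h [18]. We treat it as homogeneous, with its surface between concentric spheres of radii $r_-=350$ m and $r_+=550$ m. The spacecraft has fixed solar panels and fits in a sphere of radius $a=4$ m [19]. Its launch mass was 609 kg, and we take $m\ge550$ kg. Its main body measures $1.0\times1.6\times1.25$ m, which would give $d\ge0.65$ m if uniformly filled, and we adopt $d=0.5$ m. We give $D$ the radius $s=100$ m.

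For the far position, $u$ is non-negative, and it is superharmonic outside the two enclosing spheres. It therefore exceeds $\phi_b(1-a/r_B-r_+/r)$, where $r_B$ and $r$ are the distances from their centres. On $\partial D$,

$$
u\ge\phi_b\left(1-\frac as-\frac{r_+}{r_f-s}\right)>0.84\,\phi_b. \tag{16}
$$

For the near position we bound $w$ by a supersolution. With $r_0=1950$ m and $\ell=10$ m, define

$$
\frac{\Psi}{\phi_b}=
\begin{cases}
0.4+b\,\dfrac{r_-\sinh(r/\ell)}{r\sinh(r_-/\ell)}, & r\le r_-,\\[2ex]
\dfrac1r\left[r_0\cos\dfrac{r_0-r}{L}-L\sin\dfrac{r_0-r}{L}\right], & r_-\le r\le r_0,\\[2ex]
1, & r\ge r_0.
\end{cases} \tag{17}
$$

Continuity fixes $b=0.040$. The function is non-decreasing and at least $0.4\,\phi_b$, so Eq. (9) applies to it. It is a supersolution in each region and across each join:

- In the inner region, $-\nabla^2\Psi\ge-\Psi/\ell^2\ge(L^{-2}-k_A^2)\Psi$, because $k_A^2\ge0.013$ m$^{-2}$.
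- In the middle region, $-\nabla^2\Psi=\Psi/L^2\ge p(\Psi)\Psi$.
- In the outer region, $U'(\phi_b)=0$, and the slope is continuous at $r_0$.
- At $r_-$ the slope of $\Psi/\phi_b$ drops from $3.9\times10^{-3}$ to $2.1\times10^{-3}$ m$^{-1}$, which adds a positive term to $-\nabla^2\Psi$.

Hence $w\le\Psi$. The spacecraft lies within $r=580$ m, where $\Psi=0.737\,\phi_b$, and $D'$ lies within $r=680$ m, where $\Psi=0.802\,\phi_b$. The conditions (11) thus hold with $\phi_1=0.84\,\phi_b$ and $\phi_2=0.74\,\phi_b$.

It remains to bound the energy available for the climb. The field adjusts almost instantly, so $E$ acts as a potential energy. In the frame rotating with Ryugu at $\omega=2.29\times10^{-4}$ s$^{-1}$, the Jacobi integral changes only through the work $W$ of thrusters and solar forces. We drop the final kinetic energy, the initial centrifugal term and the work against gravity, all of which would strengthen the bound. This gives

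$$
E_{\rm far}-E_{\rm near}\le\tfrac12m\left(v_0^2+\omega^2r_f^2\right)+W, \tag{18}
$$

where $v_0$ is the speed relative to the surface after the ascent burn.

The reported timeline corresponds to a nominal departure at about 0.5 m s$^{-1}$. We allow $v_0=1$ m s$^{-1}$, so the first term is at most 703 J. Solar forces contribute of order 1 J, and we allow 90 J for corrections totalling 0.1 m s$^{-1}$. The right side of Eq. (18) is then below 800 J, or $8.9\times10^{-15}$ kg. Using $\phi_b^2=2M^2\delta$ in Eq. (12),

$$
\delta\le\frac{8.9\times10^{-15}\ {\rm kg}}{(0.84-0.74)^2}\left(\frac1m+\frac1{4\pi dM^2}\right)
\le7\times10^{-11}\left(\frac{15\ {\rm TeV}}{M}\right)^2+2\times10^{-15}. \tag{19}
$$

Equations (8) and (19) cover both cases. With Eq. (4) they give our main result,

$$
|\Delta m_p/m_p|\le8\times10^{-11}. \tag{20}
$$

For $R,S\ge0$ one has $\kappa\ge0.2$ and $|0.8R-0.3(1+S)|\le1.5\,\kappa$. Equation (2) then gives, throughout this quadrant,

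$$
|\Delta\alpha/\alpha|\le4\times10^{-10},\qquad|\Delta\mu/\mu|\le1.2\times10^{-10}. \tag{21}
$$

Table 2 compares these limits with the spectroscopic ones. For the two specific models we include the ammonia measurement in the spectroscopic columns, which makes them considerably stronger than the corresponding entries in [4].

| Scenario | $\kappa$ | $\alpha$, spectroscopy | $\alpha$, this work | $\mu$, spectroscopy | $\mu$, this work |
|---|---|---|---|---|---|
| $R=36$, $S=160$ [10] | 61 | $3\times10^{-10}$ | $1.4\times10^{-12}$ | $6\times10^{-9}$ | $2.6\times10^{-11}$ |
| $R=109.4$, $S=0$ [20] | 87.7 | $7\times10^{-11}$ | $9.2\times10^{-13}$ | $6\times10^{-9}$ | $8\times10^{-11}$ |
| Any $R,S\ge0$ | $\ge0.2$ | $1.1\times10^{-7}$ | $4\times10^{-10}$ | $6\times10^{-9}$ | $1.2\times10^{-10}$ |

*Table 2. Limits on the fractional variations. Spectroscopic entries are one-sigma uncertainties from Eqs. (1) and (2). The others are upper bounds under the three assumptions above.*

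Long-range fields are constrained further. Equation (9) holds directly for the symmetron when its inverse mass parameter exceeds 3 km, and for the quadratic potential when its vacuum range exceeds 5 km. Equation (19) then applies without the atmospheric argument or the third assumption. It gives $\delta<2\times10^{-12}$ at $M=100$ TeV and $\delta<2\times10^{-14}$ at $M=10^6$ GeV.

## 3. Discussion and Conclusions

We have bounded the difference between laboratory and interstellar couplings for strongly screened scalars. A steep potential completes much of its transition inside the atmosphere, where it would disturb hydrostatic balance. A shallow one would bind a spacecraft to an asteroid. The resulting limits are 50 to 270 times below the spectroscopic uncertainties. They include the directions $\Delta\mu=0$ and $\Delta(\alpha^2\mu)=0$, to which the ammonia and CH/OH measurements are respectively blind.

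The gain is in the window $15\ {\rm TeV}\le M\lesssim10^7$ GeV, above which space clocks begin to take over [8,9]. For particular potentials other tests can be stronger, such as laboratory force measurements at ranges of tens of metres or less [8]. Equation (20) holds for all ranges and all potentials that meet our assumptions.

Our inputs are rounded limits based on published descriptions, so the bounds carry no statistical confidence level. In particular, the departure speed is inferred from the mission timeline and a nominal ascent burn, and we have not analysed the telemetry. Equation (19) is linear in the energy budget. For $M\ge50$ TeV, Eq. (20) would survive a tenfold increase of that budget.

The result does not improve the model-independent measurement in Eq. (1). It gives no bound near $\kappa=0$, where the nucleon mass barely changes, or for Galactic gradients sourced by dark matter [21]. Spectroscopy is still needed in those cases.

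This distinction bears on the shift $|\Delta\mu/\mu|\simeq4\times10^{-7}$ reported toward Sgr B2(N) [22]. That cloud is far denser than the interplanetary medium, so Eq. (21) applies and falls three orders of magnitude below the reported value. If the shift is confirmed, it will require a mechanism outside the class considered here.
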